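# Sharp damping threshold and exact bounds for negative friction of an atomic force microscope tip on a vibrating surface

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of an oscillator model of an atomic force microscope (AFM) tip show that normal vibrations can make the average friction force negative. We determine when this is possible. Let $\gamma$ be the damping, $v$ the driving velocity, $\omega$ the vibration frequency and $K$ the largest curvature of the lattice potential. For $\gamma^2\ge4(1+K)$ we prove that the friction force is at least $\gamma v/(1+K)-\pi/(2q)$, where $q$ is the denominator of $v/\omega$ and the last term is absent for an irrational ratio. The bound holds for every symmetric lattice and every waveform, amplitude, velocity and temperature. Both the damping threshold and the constant $\pi/(2q)$ are optimal. For sinusoidal corrugation $\eta(1+A\sin\omega t)$ we also find the exact friction force in the limit of slow sliding, at any damping. For weak corrugation we show that the critical damping for negative friction off resonance is asymptotically $(3\sqrt3/16)^{1/3}(\eta A)^{2/3}$.

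PACS: 05.45.-a, 62.20.Qp, 68.37.Ps

## I. INTRODUCTION

The Prandtl–Tomlinson oscillator [1] is the standard model of an AFM tip pulled over a crystal. Reduction of friction by normal vibrations was measured in [2, 3]. Its dependence on amplitude, frequency, damping and temperature was computed in [4, 5], and approximate formulas based on an effective corrugation are given in [2, 5]. Simulations with lateral vibrations [6] revealed resonances and particular parameter sets with negative friction.

The closest work is that of Kazantseva, Braiman and Barhen [7], who simulated the oscillator with a harmonically modulated lattice potential. They found peaks and dips of friction at multiples of the washboard frequency $v$. They also found negative friction at $\omega=2v$ and at some frequencies above the eigenfrequency. Their estimates use a few harmonics whose amplitudes are assumed or read from computed spectra. These studies do not establish which parameters permit negative friction, how negative it can be, or whether the average exists.

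A related effect for a particle under a constant force is absolute negative mobility [8, 9]. It is impossible without inertia, because trajectories keep their order. An order is also preserved by sufficiently damped inertial motion [10–12], and we use this known property. The conclusion for a constant force does not carry over to a tip on a spring, whose friction can be negative at any damping.

We combine the order with a reflection that compares one trajectory with itself at two different times. This gives a lower bound that depends on the arithmetic of $v/\omega$, and we prove that the bound is optimal. We then replace the few-mode estimates by exact results in two limits.

Section II defines the model. Section III states the results and proves the lower bound. Section IV compares them with the simulations, and Sec. V summarizes them. The remaining proofs are in Appendices A–D.

## II. MODEL EQUATION

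We use units in which the lattice period is $2\pi$ and the spring stiffness and eigenfrequency are unity. The tip coordinate obeys

$$\ddot x+\gamma\dot x+x-X(t)+f(\omega t,x)=0,\qquad X(t)=vt+\xi, \tag{1}$$

with $\gamma,v,\omega>0$. The support is at $X(t)$, and the vibration period is $T=2\pi/\omega$.

We call $f(\theta,x)$ *admissible with slope* $K>0$ if it satisfies three conditions:

- It is $2\pi$-periodic in both arguments and odd in $x$.
- It is piecewise continuous in $\theta$ and uniformly Lipschitz in $x$.
- $\partial f/\partial x\le K$.

The main example is the sinusoidal model

$$f=a(\theta)\sin x,\qquad a(\theta)=\eta(1+A\sin\theta),\qquad K=\eta(1+A), \tag{2}$$

with $\eta,A>0$. Reference [7] treats $\eta=1$, $\xi=0$.

The instantaneous friction force is the lag $\ell=X-x$. Its lower and upper averages are

$$F_-=\liminf_{t\to\infty}\frac1t\int_0^t\ell\,dt',\qquad F_+=\limsup_{t\to\infty}\frac1t\int_0^t\ell\,dt'. \tag{3}$$

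We write $F$ when they coincide. If $v/\omega=p/q$ in lowest terms, we call $q$ the *order of the resonance*. Thus $\omega=nv$ has order $n$. For an irrational ratio we put $q=\infty$.

Let $G$ be the impulse response of $\ddot y+\gamma\dot y+y$. Since $\ddot\ell+\gamma\dot\ell+\ell=\gamma v+f$, we have

$$\ell(t)=\gamma v+\int_0^tG(u)\,f\big(\omega(t-u),x(t-u)\big)\,du+\text{exponentially decaying terms}. \tag{4}$$

Hence $\ell$ and $\dot\ell$ are bounded. After a transient, the bound depends only on $\gamma$, $\sup|f|$ and an upper bound for $v$.

## III. AVERAGE FRICTION FORCE

### A. Lower bound at strong damping

**Theorem 1.** *Let $f$ be admissible with slope $K$, and let $\gamma^2\ge4(1+K)$. Every solution of Eq. (1) satisfies*

$$F_-\ \ge\ \frac{\gamma v}{1+K}-\frac{\pi}{2q}. \tag{5}$$

*If $q=\infty$, then $F$ exists and does not depend on $\xi$ or on the initial data. The bound (5) also holds for the ensemble-averaged lag when thermal white noise is added to Eq. (1).*

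Negative friction therefore requires a resonance of order $q<\pi(1+K)/(2\gamma v)$. On average, the tip can lead the support by at most a fraction $1/(4q)$ of the lattice period.

We prove Eq. (5) here and the other assertions in Appendix A. Put $c=\gamma v/(1+K)$ and $\lambda=\gamma/2$.

#### *1. Comparison principle*

Suppose that $\ddot d+\gamma\dot d+(1+\kappa)d\ge0$, where $\kappa(t)\le K$ is bounded. With $e=\dot d+\lambda d$ we have

$$\dot d=-\lambda d+e,\qquad \dot e\ge-\lambda e+(\lambda^2-1-\kappa)d. \tag{6}$$

The off-diagonal coefficients are nonnegative. So if $d\ge0$ and $e\ge0$ at one time, both remain nonnegative afterwards. This is the order used in [10–12].

#### *2. Reflection inequality*

We claim that for each solution there is an $L$ with the following property. If $t_1,t_2\ge L$ differ by a multiple of $T$, and $k$ is an integer, then

$$X(t_1)+X(t_2)\le2\pi k+2c\quad\Longrightarrow\quad x(t_1)+x(t_2)\le2\pi k. \tag{7}$$

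For $-L\le u\le0$ define

$$d(u)=2\pi k-x(t_1+u)-x(t_2+u)+\frac{2vu}{1+K}.$$

The vibration has the same phase $\theta$ at $t_1+u$ and $t_2+u$. Moreover, $f(\theta,x)=-f(\theta,2\pi k-x)$. Let $\kappa(u)\le K$ be the difference quotient of $f(\theta,\cdot)$ between $x(t_1+u)$ and $2\pi k-x(t_2+u)$, taken as zero if these points coincide. Adding Eq. (1) at the two times gives

$$\ddot d+\gamma\dot d+(1+\kappa)d=\big[2\pi k+2c-X(t_1)-X(t_2)\big]+2v|u|\,\frac{K-\kappa}{1+K}\ \ge\ 0. \tag{8}$$

Let $B=\sup_{t\ge0}(|\ell|+|\dot\ell|)$. Then

$$d(-L)\ge\frac{2vKL}{1+K}-2c-2B,\qquad |\dot d(-L)|\le2v+2B.$$

For large $L$, both $d$ and $\dot d+\lambda d$ are positive at $u=-L$. The comparison principle gives $d(0)\ge0$, which proves Eq. (7).

#### *3. Averaging over pairs of times*

Fix $t\in[0,T)$ and a large integer $N$. All the pairs $t_1=t+jT$, $t_2=t+(N-j)T$ have the same sum $X(t_1)+X(t_2)=2X(t)+NvT$. Define

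$$R_N(t)=\big(2c-2X(t)-NvT\big)\bmod2\pi\ \in[0,2\pi).$$

With the smallest permitted $k$, Eq. (7) gives $\ell(t_1)+\ell(t_2)\ge2c-R_N(t)$. This applies to all but a bounded number of $j\in\{0,\dots,N\}$. Therefore

$$\sum_{j=0}^N\ell(t+jT)\ge(N+1)\Big(c-\tfrac12R_N(t)\Big)-O(1), \tag{9}$$

uniformly in $t$ and $N$.

Let $vT=2\pi p/q$, and let $M$ be a large integer. Among $N=M,\dots,M+q-1$, the smallest value of $R_N(t)$ is

$$R(t)=\big(2c-2X(t)\big)\bmod(2\pi/q).$$

Hence $\sum_{j<M}\ell(t+jT)\ge M\big(c-R(t)/2\big)-O(1)$. As $t$ runs over $[0,T)$, the quantity $2X(t)$ sweeps exactly $2p$ intervals of length $2\pi/q$. The mean of $R$ is thus $\pi/q$. Integrating over $t$ and letting $M\to\infty$ gives Eq. (5).

For an irrational ratio and any $\varepsilon>0$, there is a $Q$ such that any $Q$ consecutive values of $N$ include one with $R_N(t)<\varepsilon$, whatever $t$ is. The same argument gives $F_-\ge c-\varepsilon/2$. ∎

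### B. Optimality of the threshold and of the bound

**Theorem 2.**

*(a) Let $\gamma^2<4(1+K)$. There is a constant $c_0>0$ with the following property. For every sufficiently small $v$ there are an admissible force of slope $K$ and a frequency $\omega$, with $v/\omega$ irrational, such that $F_+\le-c_0$ for all $\xi$ and all initial data.*

*(b) For each ratio $p/q$, the term $\pi/(2q)$ in Theorem 1 cannot be replaced by a smaller constant. For $\omega=v$ this is already true in the sinusoidal model.*

Part (a) is proved in Appendix B and part (b) in Appendix C. Together with Theorem 1, part (a) gives a complete criterion:

> Friction is positive off resonance for all admissible vibrations of slope $K$ if and only if $\gamma\ge2\sqrt{1+K}$.

The construction uses a single overshoot of the tip, which is available exactly when the stiffest well is underdamped. For a whole interval of support positions, the overshoot places the tip on top of a barrier. The motion of the support then makes it fall forward.

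### C. Exact friction force for slow sliding

Consider the sinusoidal model with any $\gamma>0$, and let $v\to0$ at fixed $r=\omega/v$. As a function of the support position $s=X$, the corrugation is $\alpha(s)=\eta[1+A\sin r(s-\xi)]$. The equilibria solve Kepler's equation

$$x+a\sin x=s. \tag{10}$$

In each cell $k\pi<s<(k+1)\pi$, exactly one root $y(s,a)$ lies in the same cell. We call it the principal root. Define

$$D(b)=\sqrt{b^2-1}-\arccos(1/b)\quad(b>1),\qquad D(b)=0\quad(b\le1).$$

Let $a_*\approx4.603$ solve $D(a_*)=\pi$. This is the known onset of multiple slips [13].

Put $\sigma=s-k\pi$ and $b_k(\sigma)=(-1)^{k+1}\alpha(k\pi+\sigma)$. When $\sigma<D(b_k(\sigma))$, there is also a stable root $z(s,\alpha(s))$ in the preceding cell. Set $\sigma_k=0$ if $b_k(0)\le1$. Otherwise let $\sigma_k$ be the first positive solution of $\sigma=D(b_k(\sigma))$.

**Theorem 3.** *Assume one of the following:*

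*(i) $K<a_*$, and either $r$ is irrational or $\xi$ avoids a discrete set that depends only on $r,\eta,A$;*

*(ii) $|\alpha(k\pi)|\le1$ for all $k$, with no other restriction on $K$.*

*Then, for every $\gamma>0$ and all initial data, $F_-$ and $F_+$ tend as $v\to0$ to*

$$F_0=\big\langle s-y(s,\alpha(s))\big\rangle_s+\Big\langle\frac1\pi\int_{k\pi}^{k\pi+\sigma_k}\big[y(s,\alpha(s))-z(s,\alpha(s))\big]ds\Big\rangle_k . \tag{11}$$

*The brackets denote long-range means over $s$ and over $k$. The limit does not depend on $\gamma$, and $F_0\ge-\pi/(2q)$. For irrational $r$ the first term vanishes, and $F_0>0$ exactly when $K>1$.*

The proof is in Appendix C. The first term of Eq. (11) is the resonant contribution. The second is the stick-slip loss, which is never negative. For $K\le1$ the second term is absent, and Bessel's solution of Eq. (10) [14] gives

$$F_0=\sum_{m\ge1}\frac{2(-1)^{m+1}}{m}\big\langle J_m(m\alpha(s))\sin ms\big\rangle_s .$$

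The harmonics studied in [7] fall under case (ii). For $\eta\le1$, $\xi=0$ and $\omega=nv$, the limit at every amplitude is

$$F_0=\frac1{2\pi}\int_0^{2\pi}\big[s-y\big(s,\eta(1+A\sin ns)\big)\big]ds. \tag{12}$$

Appendix C shows that, as $A\to0$,

$$F_0=(-1)^{n+1}\eta\,J_n'(n\eta)\,A+o(A). \tag{13}$$

The first positive zero of $J_n'$ exceeds $n$, so $J_n'(n\eta)>0$. In slow sliding, an arbitrarily weak vibration therefore gives a peak at every odd harmonic and negative friction at every even harmonic.

### D. Critical damping for weak corrugation

For the sinusoidal model, let $\gamma_c(\eta,A)$ be the supremum of the dampings at which some solution has $F_-<0$ for some $v,\omega$ with irrational ratio. Theorem 1 gives $\gamma_c\le2\sqrt{1+K}$. Define

$$g_j=\int_0^\infty u^j|G(u)|\,du,\qquad S(\Omega)=\int_0^\infty G(u)\sin\Omega u\,du=\frac{\gamma\Omega}{(1-\Omega^2)^2+\gamma^2\Omega^2}.$$

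**Theorem 4.** *If $Kg_0\le1/2$ and $v/\omega$ is irrational, all solutions have the same average $F$, and*

$$\Big|F-\gamma v-\frac{\eta^2}{2}S(v)-\frac{\eta^2A^2}{8}\big[S(\omega+v)-S(\omega-v)\big]\Big|\le11\,vK^3g_0g_1. \tag{14}$$

*For fixed $A$ and $\eta\to0$,*

$$\gamma_c=\Big(\frac{3\sqrt3}{16}\Big)^{1/3}(\eta A)^{2/3}\,\big[1+O(\eta^{1/3})\big]. \tag{15}$$

*Just below this threshold, friction is negative for all $\xi$ and all initial data on an open set of parameters, with $v$ small and $\omega\approx1+\gamma/(2\sqrt3)$.*

The proof is in Appendix D. Negative friction arises when the lower sideband $\omega-v$ is absorbed more strongly than the upper one. The same imbalance causes antidamping in optomechanics [15]. The error in Eq. (14) is proportional to $v$ and uniform in $\omega$, which is what allows the threshold to be located.

## IV. DISCUSSION

At $\eta=1$, Eq. (13) gives the slopes $0.325$, $-0.224$, $0.177$ and $-0.149$ for $n=1,2,3,4$. The signs agree with the maximum at $\omega=v$ and the minima at $\omega=2v$ and $4v$ reported in [7] for $A=0.5$.

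The one-mode estimate of [7] has slope $J_0(1)-J_1(1)=J_1'(1)$ at $n=1$, which we now see is exact in the slow limit. At $n=2$ it has slope $-[J_1(1)+J_3(1)]/2\approx-0.230$, evaluated there as $-0.115$. The exact value is $-J_2'(2)\approx-0.224$.

The theorems separate two sources of negative friction. The resonant one needs no inertia and, at strong damping or in slow sliding, is limited by $\pi/(2q)$. The inertial one needs no resonance. In Theorem 4 it appears above the eigenfrequency, the side on which [7] found a broad band of low or negative friction.

The results have three limitations. Theorems 3 and 4 give no error bounds at the values $v=0.1$, $\gamma\le0.2$, $\eta=1$ simulated in [7]. The irregular regime at weak damping is not described. The force in Theorem 2(a) is not sinusoidal, so for the model (2) the critical damping is determined only as $\eta\to0$ and is otherwise bounded from above.

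## V. CONCLUSION

For symmetric lattices of curvature at most $K$, vibrations can reverse friction off resonance exactly when $\gamma<2\sqrt{1+K}$. At stronger damping, reversal is confined to resonances of bounded order and obeys the optimal bound (5). For sinusoidal modulation, the slow-sliding friction is given by Eq. (11), and the critical damping at weak corrugation by Eq. (15).

## APPENDIX A: UNIQUENESS OF THE AVERAGE AND THERMAL NOISE

#### *1. Upper and lower solutions*

Let $\gamma^2\ge4(1+K)$ and let $v/\omega$ be irrational. We use monotone hull functions, as in Aubry's theory [16].

The function $\Psi(\theta,x)=(\lambda^2-1)x-f(\theta,x)$ is nondecreasing in $x$, with some Lipschitz constant $\Lambda$. Equation (1) reads $(d/dt+\lambda)^2x=X+\Psi$. Put $H(u)=ue^{-\lambda u}$ and define the order-preserving operator

$$(\mathcal Tx)(t)=\int_0^\infty H(u)\big[X+\Psi\big](t-u)\,du,$$

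where $\Psi$ is evaluated along $x$. Let $C=\gamma v+\sup|f|+1$, $x_0^\pm=X\pm C$ and $x_{n+1}^\pm=\mathcal Tx_n^\pm$.

We have $(d/dt+\lambda)^2x_0^\pm=\gamma v+\lambda^2x_0^\pm$, while $X+\Psi=\lambda^2x_0^\pm\mp C-f$. Hence $x_n^+$ decreases and $x_n^-$ increases with $n$. Their limits $x^-(t;\xi)\le x^+(t;\xi)$ are fixed points of $\mathcal T$ and are uniformly Lipschitz in $t$.

The iterates are continuous in $(t,\xi)$ and nondecreasing in $\xi$. So $x^+$ is upper semicontinuous, $x^-$ is lower semicontinuous, and both are nondecreasing in $\xi$. The iterates and their limits satisfy

$$x(t;\xi+2\pi)=x(t;\xi)+2\pi,\qquad x(t+T;\xi)=x(t;\xi+vT). \tag{A1}$$

#### *2. The two limits coincide almost everywhere*

Let $\delta_0$ be the infimum of those $\delta>0$ for which $x^+(t;\xi)\le x^-(t;\xi+\delta)$ for all $t$ and $\xi$. Clearly $\delta_0\le2C$. Suppose that $\delta_0>0$. Fix $\xi$ and put

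$$d(t)=x^-(t;\xi+\delta_0)-x^+(t;\xi),\qquad j(t)=x^+(t;\xi)-x^+(t;\xi-0).$$

The definition of $\delta_0$ gives $x^+(t;\xi')\le x^-(t;\xi+\delta_0)$ for every $\xi'<\xi$. Thus $d\ge-j$.

By Eq. (A1), $j(t+nT)$ is the jump of $x^+(t;\cdot)$ at $\xi+nvT$. These points are distinct modulo $2\pi$, so $\sum_nj(t+nT)\le2\pi$. Hence $j$ is integrable on the real line. Since it is also Lipschitz, $j(t)\to0$ as $t\to-\infty$.

Subtracting the two fixed-point equations gives

$$d(t)\ge\frac{\delta_0}{\lambda^2}-\Lambda\int_0^\infty H(u)\max\{-d(t-u),0\}\,du. \tag{A2}$$

It follows that $d>0$ for all sufficiently negative $t$. At a first zero of $d$, Eq. (A2) would give $d\ge\delta_0/\lambda^2$, which is impossible. Thus $d>0$ for all $t$ and $\xi$.

The difference $x^-(t;\xi+\delta)-x^+(t;\xi)$ is lower semicontinuous in $(t,\xi,\delta)$. By Eq. (A1), it suffices to consider $(t,\xi)\in[0,T]\times[0,2\pi]$. By compactness, the difference stays positive for some $\delta<\delta_0$, a contradiction.

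Therefore $\delta_0=0$. For each $t$, $x^+=x^-$ at every continuity point of $x^-(t;\cdot)$, that is, for all but countably many $\xi$.

#### *3. Arbitrary initial data*

Here $G\ge0$ and $\int G=1$, so Eq. (4) shows that every solution eventually lies between $x_0^-$ and $x_0^+$. A solution also satisfies $x=\mathcal Tx+o(1)$ as $t\to\infty$, with the integral cut off at time zero. By induction,

$$x_n^--o(1)\le x\le x_n^++o(1)\quad\text{for every }n.$$

Each $X-x_n^\pm$ is a continuous function of $(\omega t,X)$ on the torus. By equidistribution, its time average is its torus average. As $n\to\infty$, the two torus averages tend to the same number, because $x^+=x^-$ almost everywhere. This number is $F$, and it depends on neither $\xi$ nor the initial data.

#### *4. Thermal noise*

Now let $q$ be arbitrary. White noise adds a Gaussian term to Eq. (4), so $\ell$ and $\dot\ell$ have bounded second moments.

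In the proof of Eq. (7), take $x(t_1+u)$ and $x(t_2+u)$ from two copies of the process, driven by opposite noises for $-L\le u\le0$. Each copy has the correct law. The noise cancels in $d$, so Eq. (8) still holds.

By Chebyshev's inequality, the initial conditions for the comparison principle fail with probability at most $\varepsilon_L$, where $\varepsilon_L\to0$ as $L\to\infty$, uniformly in $t_1,t_2,k$. On that event, $d(0)\ge-2c-|\ell(t_1)|-|\ell(t_2)|$. The Cauchy–Schwarz inequality gives $\mathbb E\,d(0)\ge-O(\sqrt{\varepsilon_L})$. We repeat Sec. III A 3 for $\mathbb E\,\ell$ and then let $L\to\infty$. ∎

## APPENDIX B: NEGATIVE FRICTION BELOW THE THRESHOLD

#### *1. The vibration cycle*

Let $\gamma^2<4(1+K)$, and fix $h>0$ with $h(1+2/K)<\pi$. Define three continuous, odd, $2\pi$-periodic forces by their graphs on $[0,\pi]$:

- $f_1$ has slope $-2$ on $[0,h]$, then slope $K$ until it returns to zero, and is zero afterwards.
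- $f_2$ has slope $K$ on $[0,h]$, then decreases linearly to zero at $\pi$.
- $f_3$ has slope $-(1+1/P)$ on $[0,h_1]$, then slope $K$ until it returns to zero, and is zero afterwards.

The constants $P>1$ and $h_1<h$ are chosen below. One cycle applies $f=0$ for a time $\tau$, then $f_1$ for a time $t_1$, then $f_2$ for a time $t_2$, and finally $f_3$ for a time $\tau$. This force is admissible with slope $K$.

Put $t_0=t_1+t_2$ and start the last stage at $t=0$. Then $X=X_0+vt$, and by periodicity we may take $|X_0|\le\pi$.

#### *2. Choice of constants*

For $|x|<h$, the two middle stages are governed by $\mathcal L=d^2/dt^2+\gamma\,d/dt+1+\kappa$, with $\kappa=-2$ and then $\kappa=K$. Define $U$ and $V$ on $[-t_0,0]$ by

$$\mathcal LU=1,\quad(U,\dot U)|_{-t_0}=(1,0);\qquad\mathcal LV=t,\quad(V,\dot V)|_{-t_0}=(-t_0-\gamma,\,1).$$

While $\kappa=-2$, the function $U$ grows like $e^{\nu_1t}$, where $\nu_1>0$ solves $\nu_1^2+\gamma\nu_1=1$. While $\kappa=K$, it performs damped oscillations about $1/(1+K)$, because $\gamma^2<4(1+K)$.

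Choose $t_2$ so that this stage ends at the first minimum of $U$, and define $P$ by $U(0)=-P$. Then $\dot U(0)=0$. As $t_1\to\infty$, the time $t_2$ stays bounded and $Pe^{-\nu_1t_1}$ tends to a positive constant. So $t_0=O(\ln P)$, and variation of constants gives $|V(0)|+|\dot V(0)|=O(P\ln P)$.

Let $\nu>0$ solve $\nu^2+\gamma\nu=1/P$. Fix $t_1$ so large that $P>1$ and

$$\beta=P+\dot V(0)+(\gamma+\nu)\big[\gamma P^2+V(0)\big]>0. \tag{B1}$$

This is possible because the term $\gamma^2P^2$ dominates. Next fix $h_1$ with $h_1\sup|U|<hP$, and put $X_b=h_1/P$.

In the last stage, the equilibria for a frozen support solve $x+f_3(x)=X_0$. For $X_b<|X_0|\le\pi$ there is a single equilibrium $x_e(X_0)$, which is odd in $X_0$. For $|X_0|<X_b$ there is a saddle at $-PX_0$ between two wells. The right well is at $x_R(X_0)>h_1$.

#### *3. Motion during one cycle*

Choose $\tau$ between $\ln^2v$ and $2\ln^2v$ so that $v/\omega$ is irrational, and let $v\to0$. After a transient, the state $(\ell,\dot\ell)$ is bounded independently of $v$. The stage $f=0$ therefore ends with

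$$x=X_0-v(t_0+\gamma)+o(v),\qquad\dot x=v+o(v).$$

The mean lag over that stage tends to zero.

Let $X_0$ range over a compact subset of $(-X_b,X_b)$. During the middle stages the tip stays in $|x|<h$, and $x=X_0U+vV+o(v)$, with the same expansion for $\dot x$. In the last stage put

$$e=x+P(X_0+vt)+\gamma P^2v.$$

As long as $|x|<h_1$, we have $\ddot e+\gamma\dot e-e/P=0$. Hence

$$\dot e+(\gamma+\nu)e=\big(\beta v+o(v)\big)e^{\nu t},\qquad\dot e-\nu e=O(v). \tag{B2}$$

After a time $O(|\ln v|)$, the deviation $e$ reaches a fixed small value $e_0>0$, with $|x|<h_1$ throughout. The state is then within $o(1)$ of $(-PX_0+e_0,\,\nu e_0)$.

This point lies on the right branch of the unstable manifold of the frozen saddle. Along that branch the energy is below the saddle energy, so the branch cannot recross the barrier and tends to $x_R(X_0)$. The well is exponentially stable, and the support moves only by $v\tau\to0$ during the stage. Thus the tip enters any prescribed neighbourhood of $x_R$ after a further bounded time and stays there.

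For $X_b<|X_0|\le\pi$, the same conclusion holds with the globally attracting equilibrium $x_e$.

The mean lag over a cycle therefore tends to $(X_0-x_R)/2$ or to $(X_0-x_e)/2$, respectively. The convergence is uniform away from $X_0=\pm X_b$. The lag is bounded, and successive values of $X_0$ are equidistributed modulo $2\pi$. The odd terms cancel, leaving

$$F_\pm\ \longrightarrow\ -\frac1{4\pi}\int_{-X_b}^{X_b}x_R(X_0)\,dX_0\ <\ -\frac{X_bh_1}{2\pi}. \tag{B3}$$

This proves Theorem 2(a) with $c_0=X_bh_1/(2\pi)$. ∎

## APPENDIX C: THE LIMIT OF SLOW SLIDING

#### *1. Equilibria*

With $w=x-k\pi$ and $b=(-1)^{k+1}a$, Eq. (10) becomes $w-b\sin w=\sigma$, where $0<\sigma<\pi$. The left side is convex or concave on $[0,\pi]$ and equals $0$ and $\pi$ at the ends. It therefore takes the value $\sigma$ exactly once on this interval, with positive derivative. This is the principal root, and its stiffness $1+a\cos y$ is positive.

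For $b>1$, the left side has a local maximum $D(b)$ at $w=-\arccos(1/b)$. If $|b|<a_*$, then $D(|b|)<\pi$, and further roots exist in only two cases:

- When $\sigma\le D(b)$, they lie in the preceding cell. They are the rear well $z$ and a saddle.
- When $\pi-\sigma\le D(-b)$, they lie in the following cell.

#### *2. Motion across one cell*

We use Tikhonov's theorem [17] in the following form. Let $x_*(s)$, $s_1\le s\le s_2$, be a continuous branch of equilibria with positive stiffness. Suppose that the state at $s_1$ stays in a compact part of the basin of $x_*(s_1)$ for the equation frozen at $s_1$. Then $x-x_*\to0$ as $v\to0$, uniformly on $[s_1+\varepsilon,s_2]$ for each $\varepsilon>0$.

Treating the vibration phase as a second slow variable, the same holds if its initial value converges as $v\to0$. When the frozen equation has only one equilibrium, decay of the energy shows that its basin is the whole plane.

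*Case $b_k(0)\le1$.* For small $\sigma>0$ we have $D(b_k(\sigma))=O(\sigma^{3/2})<\sigma$. Under either hypothesis of Theorem 3, we also have $|b_k(\sigma)|<a_*$ and $D(-b_k(\sigma))<\pi-\sigma$ there. Only the principal root exists at these $\sigma$, so the tip follows it across the cell. This covers all cells under hypothesis (ii).

*Case $b_k(0)>1$.* In the preceding cell, consider the sets $\{\sigma\le D(b_{k-1})\}$ and $\{\pi-\sigma\le D(-b_{k-1})\}$. They are disjoint and closed in $(0,\pi)$. Neither is the whole interval, since $D(K)<\pi$. By connectedness, some point belongs to neither set, and there the tip is captured by the principal root.

That root continues through $s=k\pi$ as the rear well $z$, with positive stiffness until $\sigma=\sigma_k$. Suppose that $\sigma_k$ is a simple zero of $\sigma-D(b_k(\sigma))$. Then only the principal root exists just after $\sigma_k$. The tip therefore follows $z$ before $\sigma_k$ and $y$ after it.

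#### *3. Averaging*

Each cell is described by the parity of $k$ and by the phase $\theta_k=r(k\pi-\xi)$. At a multiple zero, the phase $\psi=\theta_k+r\sigma_k$ satisfies

$$r^2\big(a(\psi)^2-1\big)\,a'(\psi)^2=a(\psi)^2,$$

because $D'(b)=\sqrt{b^2-1}/b$. This nontrivial trigonometric equation has finitely many solutions modulo $2\pi$. Each solution and parity fix $\sigma_k$, and hence $\theta_k$. So only finitely many phases are exceptional.

The lag is bounded, so its mean over a cell converges, uniformly on compact sets of non-exceptional phases. For rational $r$, only finitely many phases occur, and they are non-exceptional outside a discrete set of $\xi$. For irrational $r$, the phases are equidistributed for each parity. In both cases Eq. (11) follows.

The limit does not contain $\gamma$. Applying Theorem 1 at a large $\gamma$ therefore gives $F_0\ge-\pi/(2q)$.

For irrational $r$, the first term of Eq. (11) is a torus average of a function that is odd in $s$, so it vanishes. The second term is positive exactly when $\sigma_k>0$ on an open set of phases, that is, when $K>1$. ∎

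#### *4. Derivation of Eq. (13)*

Differentiating Eq. (10) gives $\partial_a(s-y)=\sin y/(1+a\cos y)$. For $0<s<\pi$ and $a\ge0$, convexity of $w-a\sin w$ on $[0,\pi]$, applied at $w=\pi-y$, gives $1+a\cos y\ge(\pi-s)/\pi$. Hence $|\sin ns\;\partial_ay|\le n\pi$. The same bound holds on $(\pi,2\pi)$ by symmetry.

We may therefore differentiate Eq. (12) under the integral, even at $\eta=1$. At $A=0$ we have $F_0=0$. Changing the variable from $s$ to $y$ gives

$$\frac{dF_0}{dA}\Big|_{A=0}=\frac{\eta}{2\pi}\int_0^{2\pi}\sin(ny+n\eta\sin y)\sin y\,dy=\frac{(-1)^{n+1}\eta}{2}\big[J_{n-1}(n\eta)-J_{n+1}(n\eta)\big].$$

The last bracket equals $2J_n'(n\eta)$, which proves Eq. (13).

#### *5. Proof of Theorem 2(b)*

Take $\eta<1$, $\omega=v$ and $\xi=\pi$, so that $\alpha(s)=\eta(1-A\sin s)$. Hypothesis (ii) holds for every $A$. As $A\to\infty$, the principal root tends to $\pi$ for $0<s<\pi$ and to $2\pi$ for $\pi<s<2\pi$. Hence $F_0\to-\pi/2$.

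Choose $A$ large, then any $\gamma\ge2\sqrt{1+K}$, and then $v$ small. The quantity $F_\pm-\gamma v/(1+K)$ is then arbitrarily close to $-\pi/2$.

For $v/\omega=p/q$, take the admissible force $f=q^{-1}a(p\theta)\sin qx$ and $\xi=\pi/q$. The variable $qx$ obeys the preceding example with velocity $qv$, so the lag is divided by $q$. ∎

## APPENDIX D: WEAK CORRUGATION

#### *1. The steady response*

Let $\rho=Kg_0\le1/2$. For either sign of $v$, consider the equation

$$Z_v(s,\theta)=-\int_0^\infty G(u)\,a(\theta-\omega u)\sin\big[s-vu+Z_v(s-vu,\theta-\omega u)\big]du \tag{D1}$$

for continuous functions on the torus. The right side is a contraction with constant $\rho$. Its unique fixed point satisfies $|Z_v|\le\rho$ and has Lipschitz constant at most $\rho/(1-\rho)\le2\rho$ in $s$. By uniqueness, $Z_{-v}(s,\theta)=-Z_v(-s,\theta)$.

With $s=X-\gamma v$, the function $x=s+Z_v(s,\omega t)$ solves Eq. (1). By Eq. (4), the difference $e$ between this and any other solution obeys $\limsup|e|\le\rho\limsup|e|$. So $e\to0$.

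Let brackets denote the torus average. For an irrational ratio, $\int G=1$ gives $F-\gamma v=\langle a\sin(s+Z_v)\rangle$. By the symmetry of $Z$,

$$2(F-\gamma v)=\big\langle a\,[\sin(s+Z_v)-\sin(s+Z_{-v})]\big\rangle. \tag{D2}$$

#### *2. Error estimate*

Let $\Delta=Z_v-Z_{-v}$, and let $\|\cdot\|$ be the supremum norm. Denote by $\zeta$ and $\zeta'$ the values of $Z_v$ and $Z_{-v}$ inside the corresponding integrals (D1). Then $|\zeta-\zeta'|\le4\rho vu+\|\Delta\|$. Consequently

$$\|\Delta\|\le(2+4\rho)vKg_1+\rho\|\Delta\|,\qquad\text{so}\qquad\|\Delta\|\le8vKg_1.$$

Setting $\zeta=\zeta'=0$ gives the first approximation

$$\Delta_1=2\cos s\int_0^\infty G(u)\,a(\theta-\omega u)\sin vu\,du.$$

The elementary inequality

$$|\sin(\varphi+\zeta)-\sin(\varphi'+\zeta')-\sin\varphi+\sin\varphi'|\le|\zeta-\zeta'|+|\zeta'|\,|\varphi-\varphi'|$$

then yields $\|\Delta-\Delta_1\|\le6\rho vKg_1+\rho\|\Delta\|\le14\rho vKg_1$.

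By the mean value theorem, the right side of Eq. (D2) differs from $\langle a\Delta_1\cos s\rangle$ by at most $K(\rho\|\Delta\|+\|\Delta-\Delta_1\|)\le22\rho vK^2g_1$. Finally,

$$\langle a\Delta_1\cos s\rangle=\eta^2\int_0^\infty G(u)\Big(1+\frac{A^2}{2}\cos\omega u\Big)\sin vu\,du .$$

Dividing by two gives Eq. (14).

#### *3. The threshold*

Put $\gamma_*=(3\sqrt3/16)^{1/3}(\eta A)^{2/3}$. For $\gamma\le3$ we have $g_0=O(1/\gamma)$ and $g_1=O(1/\gamma^2)$. Hence, for $\gamma_*/2\le\gamma\le3$ and small $\eta$, Eq. (14) applies with an error $\gamma v\,O(\eta^{1/3})$, uniformly in $v$ and $\omega$.

For $\gamma\le1$, write $G=\mu^{-1}e^{-\lambda u}\sin\mu u$ with $\mu=\sqrt{1-\lambda^2}$. Then

$$S(\Omega)=\frac{W(\Omega-\mu)-W(\Omega+\mu)}{2\mu},\qquad W(\Omega)=\frac{\lambda}{\lambda^2+\Omega^2}.$$

The minimum of $W'$ is $-3\sqrt3/(2\gamma^2)$, attained at $\Omega=\gamma/(2\sqrt3)$. Since $S'$ is even and $W'(\Omega+\mu)\le0$ for $\Omega\ge0$,

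$$S'(\Omega)\ge-\frac{3\sqrt3}{4\mu\gamma^2}\quad\text{for all }\Omega. \tag{D3}$$

Equality holds up to $O(\gamma)$ at $\Omega_*=\mu+\gamma/(2\sqrt3)$.

Using $S(v)\ge0$, we obtain for $\gamma_*/2\le\gamma\le1$ and all irrational ratios

$$\frac{F}{\gamma v}\ge1-\frac{\gamma_*^3}{\gamma^3}-O(\eta^{1/3}). \tag{D4}$$

For $1\le\gamma\le3$, the bound $|S'|\le g_1$ gives $F>0$ at small $\eta$. For $\gamma\ge3$, Theorem 1 gives $F>0$ once $K\le5/4$.

Conversely, take $\gamma_*/2\le\gamma\le\gamma_*$, $\omega=\Omega_*$ and $v$ sufficiently small, with an irrational ratio. Then Eq. (14) gives

$$\frac{F}{\gamma v}\le1-\frac{\gamma_*^3}{\gamma^3}+O(\eta^{1/3}).$$

Together with Eq. (D4), this proves Eq. (15).

At such a point with $F<0$, equidistribution is uniform in the starting point on the torus. So the mean lag of the steady response is uniformly negative over all time windows of some fixed length. The fixed point $Z_v$ depends continuously on the parameters. These window averages therefore remain negative for all nearby parameters, including those with rational $v/\omega$. ∎
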